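\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\scprd}[1]{\langle #1 \rangle}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\muc}{\mu_{\mathrm{c}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\title{Input-to-state stability and optimal gains for attractors of semilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

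\begin{abstract}
\small \noindent
We prove that dissipative semilinear systems are globally input-to-state stable w.r.t.~the global attractor of the undisturbed system. For reaction-diffusion equations we determine the optimal gain up to constants, in any dimension under the Morse--Smale condition and on an interval without any assumption on the equilibria. On an interval, for generic input operators, time-dependent disturbances turn out to be no worse than constant ones. For the Chafee--Infante equation we find the optimal order of the gain for every parameter and every input operator.
\end{abstract}

\section{Introduction}

This paper deals with semilinear systems
\begin{align} \label{eq:semilin}
\dot x(t) = Ax(t) + g(x(t)) + hu(t)
\end{align}
with a semigroup generator $A$ on $X$, a nonlinearity $g$, an operator $h \in L(U,X)$ and a bounded disturbance $u$. The main example is the reaction-diffusion equation
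\begin{align} \label{eq:rd}
\partial_t y = \Delta y + g(y) + hu(t) \quad \text{in } \Omega, \qquad y = 0 \quad \text{on } \partial\Omega,
\end{align}
with a bounded domain $\Omega \subset \R^d$ and $X = L^2(\Omega)$. Let $\Theta$ be the global attractor of the undisturbed system and $\norm{x}_\Theta := \dist(x,\Theta)$. The system is \emph{input-to-state practically stable} w.r.t.~$\Theta$ if all solutions satisfy
\begin{align} \label{eq:ISS}
\norm{x(t,x_0,u)}_\Theta \le \beta(\norm{x_0}_\Theta,t) + \gamma(\norm{u}_\infty) + c \qquad (t \ge 0)
\end{align}
with some $\beta \in \mathcal{KL}$, $\gamma \in \mathcal K$ and $c \ge 0$. If one can take $c=0$, it is \emph{input-to-state stable} and $\gamma$ is called a \emph{gain}. Every gain is an \emph{asymptotic gain}, meaning that $\limsup_{t\to\infty} \norm{x(t,x_0,u)}_\Theta \le \gamma(\norm{u}_\infty)$ for all $x_0$ and $u$.

Schmid, Kapustyan and Dashkovskiy~\cite{SKD} proved practical stability for~\eqref{eq:semilin} and~\eqref{eq:rd}, and the existence of some asymptotic gain for inputs from a fixed ball. In~\cite{DKS} they obtained local input-to-state stability for~\eqref{eq:rd} and asked whether a semi-global version holds. We prove the following.
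\begin{itemize}
\item[(A)] The semilinear systems of~\cite{SKD} are globally input-to-state stable, for all inputs in $L^\infty$ (Theorems~\ref{thm:mild} and~\ref{thm:weak}).
\item[(B)] If the undisturbed equation~\eqref{eq:rd} is Morse--Smale, then $\beta$ can be taken exponential and the optimal gain is of order $\min\{r,r^{1/(p-1)}\}$, where $p-1$ is the growth order of $g$ (Theorem~\ref{thm:MS}).
\item[(C)] Every asymptotic gain of~\eqref{eq:rd} is obviously at least the \emph{static gain}
\begin{align} \label{eq:mu}
\mu(r) := \sup\{ \norm{y}_\Theta : \Delta y + g(y) + hu_0 = 0,\ y|_{\partial\Omega} = 0,\ \norm{u_0}_U \le r \}.
\end{align}
If $d=1$ and $g \in C^2$, then conversely $r \mapsto C\mu(Cr)$ is a gain for some $C$, provided that the range of $h$ is not contained in one of finitely many hyperplanes (Theorem~\ref{thm:main}). The equilibria may be degenerate of any order and need not be isolated.
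\item[(D)] For the Chafee--Infante equation, where $\Omega = (0,\pi)$ and $g(y) = \lambda(y-y^3)$, the optimal gain is of order $r^{1/3}$ if $\lambda = m^2$ with $m\in\N$ and $\sin(m\,\cdot)$ is not orthogonal to the range of $h$. It is of order $\min\{r,r^{1/3}\}$ in all other cases with $\lambda>0$ and $h \ne 0$ (Corollary~\ref{cor:CI}).
\end{itemize}
The main result is (C). We do not know whether it extends to $d \ge 2$.
\smallskip

Result (A) follows from a short abstract criterion which does not involve attractors of the disturbed systems. For (B)--(D) we use the distance $\norm{\cdot}_\Theta$ itself as a Lyapunov function. Near an equilibrium it decays exponentially, unless some normal of $\Theta$ points in an unstable or neutral direction. For $d=1$ we show that $\Theta$ is locally a union of strong unstable leaves, which excludes unstable normals. Neutral normals then occur only along the strong unstable manifolds of finitely many \emph{exposed} equilibria. There a second Lyapunov function reduces the problem to a scalar ordinary differential equation, for which constant inputs are the worst.
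\smallskip

The later work on robustness of attractors that we know, such as~\cite{DK,KKSK}, extends the local and asymptotic statements of~\cite{DKS,SKD} to other equations and norms. Our abstract criterion is in the spirit of the superposition theorems of~\cite{SW,MW}. Quantitative estimates are known from the perturbation theory of attractors with hyperbolic equilibria. H\"older bounds go back to Babin and Vishik~\cite{BV}. For Morse--Smale systems with an inertial manifold, Lipschitz shadowing leads to linear bounds~\cite[Section~3.4]{Pi}, \cite{AS}, so the linear order in (B) is not new in that situation. Without an inertial manifold, Arrieta, Carvalho and Takaessu~\cite{ACT} prove Lipschitz shadowing on the attractor and H\"older shadowing near it. In the non-hyperbolic case, the closest result we know is Kostin's estimate~\cite{Ko} of the rate of attraction for the undisturbed Chafee--Infante equation. We have not found (C), or the case $\lambda = m^2 > 1$ of (D), in the literature.

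Several tools are borrowed. The zero number arguments in Section~\ref{sect:leaves} are variants of those of Matano~\cite{Ma}, Henry~\cite{He85} and Angenent~\cite{An86}; see also~\cite{CLM}. Differentiating a distance function by means of proximal normals is standard in control theory~\cite{CLSW}, and the compactness argument in Theorem~\ref{thm:MS} is of the type used by Sacker and Sell~\cite{SS}.
\smallskip

Throughout, $X$ and $U$ are real Banach spaces, $\norm{\cdot}$ is the norm of $X$, and $\R^+_0 := [0,\infty)$. The class $\mathcal K$ consists of the continuous strictly increasing functions on $\R^+_0$ that vanish at $0$. A continuous function $\beta$ is in $\mathcal{KL}$ if $\beta(\cdot,t) \in \mathcal K$ for all $t$ and $\beta(s,\cdot)$ decreases strictly to $0$ for $s>0$. The letter $C$ denotes positive constants that may change, and $a \asymp b$ means $a/C \le b \le Ca$.

\section{Some preliminaries}

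\subsection{Semiprocesses and attractors}

Let $\mathcal U \subset L^\infty(\R^+_0,U)$ contain $0$ and be invariant under left translations. We describe a semiprocess family $(S_u)_{u\in\mathcal U}$ by its trajectories $x(t,x_0,u) = S_u(t,0,x_0)$. All we use is that $x(0,x_0,u) = x_0$ and
\begin{align} \label{eq:cocycle}
x(t+s,x_0,u) = x\big(t,x(s,x_0,u),u(\cdot+s)\big) \qquad (s,t \ge 0).
\end{align}
A \emph{global attractor} of the undisturbed system is a compact set $\Theta$ with $S_0(t,0,\Theta) = \Theta$ for all $t\ge0$ that attracts every bounded set uniformly.

\subsection{Gains}

It is convenient to admit as gains all nondecreasing functions $\gamma\ge 0$ with $\gamma(r) \to 0$ as $r \to 0$. Each of them is dominated by a function in $\mathcal K$. Given $\gamma$, put
\[
b(s,t) := \sup\big\{ \big(\norm{x(\tau,x_0,u)}_\Theta - \gamma(\norm{u}_\infty)\big)_+ : \norm{x_0}_\Theta \le s,\ \tau \ge t,\ u \in \mathcal U \big\}.
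\]

\begin{lm} \label{lm:KL}
If $b$ is finite, $b(s,0) \to 0$ as $s \to 0$, and $b(s,t) \to 0$ as $t \to \infty$ for each $s$, then $\gamma$ is a gain.
\end{lm}

\begin{proof}
The function $b$ is nondecreasing in $s$ and nonincreasing in $t$. Therefore $\beta(s,t) := s\e^{-t} + \int_1^2 \int_0^1 b(\sigma s,(t-\tau)_+) \d\tau \d\sigma$ belongs to $\mathcal{KL}$ and dominates $b$.
\end{proof}

\section{Abstract input-to-state stability results}

The following theorem says exactly when the constant $c$ in~\eqref{eq:ISS} can be removed.

\begin{thm} \label{thm:abstract}
A semiprocess family is input-to-state stable w.r.t.~a nonempty set $\Theta$ if and only if the following three conditions hold.
\begin{itemize}
\item[(i)] It is input-to-state practically stable w.r.t.~$\Theta$.
\item[(ii)] For all $R,\eps>0$ there are $T,\delta>0$ such that $\norm{x(T,x_0,u)}_\Theta \le \eps$ whenever $\norm{x_0}_\Theta \le R$ and $\norm{u}_\infty \le \delta$.
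\item[(iii)] For all $T,\eps>0$ there is $\delta>0$ such that $\norm{x(t,x_0,u)}_\Theta \le \eps$ whenever $t \le T$, $\norm{x_0}_\Theta \le \delta$ and $\norm{u}_\infty \le \delta$.
\end{itemize}
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, let~\eqref{eq:ISS} hold with $\beta_0,\gamma_0,c$ and put $R := 1+\gamma_0(1)+c$. Choose times $T_n$ and a strictly decreasing null sequence $\delta_n \le 1$ with $\beta_0(\delta_1,0) \le 1$, such that (ii) and (iii) hold with $(\eps,T,\delta) = (1/n,T_n,\delta_n)$. Choose $\tau_s$ with $\beta_0(s,\tau_s) \le 1$, taking $\tau_s = 0$ for $s \le \delta_1$.

Let $\norm{x_0}_\Theta \le s$ and $\norm{u}_\infty \le \delta_n$. Then $\norm{x(t,x_0,u)}_\Theta \le R$ for $t \ge \tau_s$. By~\eqref{eq:cocycle} and (ii), $\norm{x(t,x_0,u)}_\Theta \le 1/n$ for all $t \ge \tau_s+T_n$. If $s \le \delta_n$, this holds for all $t \ge 0$ by (iii).

Now take $\gamma \in \mathcal K$ with $\gamma \ge 1/n$ on $(\delta_{n+1},\delta_n]$ for all $n$ and $\gamma \ge \gamma_0+c$ on $(\delta_1,\infty)$. Distinguishing the cases $\norm{u}_\infty \le \delta_n$, $\delta_n < \norm{u}_\infty \le \delta_1$ and $\norm{u}_\infty > \delta_1$, we get
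\[
b(s,t) \le \max\{1/n,\beta_0(s,t)\} \qquad \text{if } t \ge \tau_s + \max\{T_1,\dots,T_n\} \text{ or } s \le \delta_n.
\]
Also $b(s,0) \le \beta_0(s,0)+R$. So Lemma~\ref{lm:KL} applies.
\end{proof}

The same restarting argument shows that the asymptotic gain theorem~\cite[Theorem~3.3]{SKD} needs its compactness and continuity assumptions only for $u=0$. Indeed, in the notation used there, $x(t-t_0,x_0,u)$ lies in the absorbing set $B_0$ for large $t$. Hence $\limsup_{t\to\infty}\norm{x(t,x_0,u)}_\Theta$ is at most $\dist(B_0,\Theta)$, and also at most $\dist(S_{\mathcal V(u)}(t_0,0,B_0),\Theta)$. By assumption~(iv) of that theorem, the latter is small if first $t_0$ is taken large and then $\norm{u}_\infty$ small.

\begin{cor} \label{cor:abstract}
Suppose that the undisturbed system has a global attractor $\Theta$ and that
\begin{itemize}
\item[(i)] $\norm{x(t,x_0,u)} \le \e^{-\omega_0t}\norm{x_0} + C(1+\norm{u}_\infty)$ for some $\omega_0, C>0$ and all $t,x_0,u$,
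\item[(ii)] for every $R$ there is $C_R$ with $\norm{x(t,x_0,u)-x(t,x_1,0)} \le C_R(\norm{x_0-x_1}+\norm{u}_\infty)$ whenever $t,\norm{x_0},\norm{x_1},\norm{u}_\infty \le R$.
\end{itemize}
Then the system is input-to-state stable w.r.t.~$\Theta$.
\end{cor}

\begin{proof}
Since $\Theta$ is bounded, (i) gives practical stability. The second condition of the theorem follows from (ii) with $x_1=x_0$, because $\Theta$ attracts bounded sets. The third follows from (ii) with $x_1 \in \Theta$ nearest to $x_0$, because $\Theta$ is invariant.
\end{proof}

\section{Applications to semilinear systems}

From now on $\mathcal U := L^\infty(\R^+_0,U)$.

\subsection{The case of mild solvability}

\begin{thm} \label{thm:mild}
Let $X$ be a Hilbert space, let $g: X \to X$ be Lipschitz on bounded sets, and let $h \in L(U,X)$. Suppose that $\norm{\e^{At}} \le \e^{-\omega t}$ and $\scprd{x,g(x)} \le C+\omega'\norm{x}^2$ with $\omega>0$ and $\omega'<\omega$. If the undisturbed system has a global attractor $\Theta$, then the mild solutions of~\eqref{eq:semilin} form a semiprocess family that is input-to-state stable w.r.t.~$\Theta$.
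\end{thm}

The attractor exists if the semigroup is compact~\cite[Proposition~4.2]{SKD}. So this covers Theorem~4.3 and Corollary~4.5 of~\cite{SKD}.

\begin{proof}
Put $\omega_0 := (\omega-\omega')/2$. Classical solutions of $\dot x = Ax+f(t)$ satisfy
\[
\e^{2\omega_0t}\norm{x(t)}^2 \le \norm{x_0}^2 + 2\int_0^t \e^{2\omega_0s}\big( (\omega_0-\omega)\norm{x(s)}^2 + \scprd{x(s),f(s)} \big) \d s.
\]
By density, so do the mild solutions for all $x_0 \in X$ and $f \in L^1_{\mathrm{loc}}$. We apply this to a maximal mild solution of~\eqref{eq:semilin}, with $f = g(x)+hu$. The bracket is then at most $C+\norm{hu}_\infty^2/(4\omega_0)$. This yields global existence and assumption~(i) of Corollary~\ref{cor:abstract}. Assumption~(ii) follows from Gr\"onwall's lemma.
\end{proof}

\subsection{The case of weak solvability} \label{sect:weak}

In the rest of the paper we consider~\eqref{eq:rd} under the following condition. For $U=\R$ it is Condition~4.6 of~\cite{SKD}, apart from the normalization of $h \ne 0$, which amounts to rescaling $u$.

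\begin{cond} \label{cond}
The domain $\Omega \subset \R^d$ is bounded and smooth, $X = L^2(\Omega)$, and $h \in L(U,X)$ has norm $1$. Moreover $g \in C^1(\R)$ and, for some $p \ge 2$ and $\alpha_1,\alpha_2,\kappa,\Lambda>0$,
\[
-\kappa-\alpha_1|s|^p \le g(s)s \le \kappa-\alpha_2|s|^p \qquad \text{and} \qquad g'(s) \le \Lambda \qquad (s \in \R).
\]
\end{cond}

Let $F(y) := \Delta y+g(y)$ on $D(F) := \{y \in H^2\cap H^1_0 : g(y) \in X\}$, and let $E(y) := \int_\Omega \frac12|\nabla y|^2 - G(y)$ with $G'=g$. Then $E$ is bounded below, and $\Lambda-F$ is the subdifferential of the convex functional $E+\frac\Lambda2\norm{\cdot}^2$. For $\eta \in L^\infty(\R^+_0,X)$, the equation
\begin{align} \label{eq:forced}
\dot y = F(y)+\eta(t)
\end{align}
has a unique global weak solution for each initial value in $X$. By~\cite[Th\'eor\`eme~3.6]{Br}, $y$ and $E(y)$ are locally absolutely continuous for $t>0$, and for almost all $t$ one has $y(t) \in D(F)$, \eqref{eq:forced} and
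\begin{align} \label{eq:energy}
E(y)' = -\scprd{F(y),\dot y} \le -\tfrac12\norm{F(y)}^2+\tfrac12\norm{\eta}^2.
\end{align}
Since $g' \le \Lambda$, two solutions satisfy
\begin{align} \label{eq:lip}
\norm{y(t)-\tilde y(t)} \le \e^{\Lambda t}\Big( \norm{y(0)-\tilde y(0)} + \int_0^t\norm{\eta-\tilde\eta} \d s \Big).
\end{align}

We use the following standard facts~\cite{Ro,He81}. The global attractor $\Theta$ exists, is compact in $C^1(\ol\Omega)$, and contains every undisturbed solution that is defined and bounded on $(-\infty,0]$. On $\Theta$ the equation defines a continuous flow, and we write $\theta(t)$, $t \in \R$, for the orbit through $\theta = \theta(0)$. The limit sets of this flow are connected subsets of the compact set $\Eq$ of equilibria. The solution starting from a large constant decreases to an equilibrium $q^+$, and $\theta \le q^+$ on $\Theta$ by comparison. Hence
\begin{align} \label{eq:qplus}
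\norm{x}_\Theta \ge \norm{(x-q^+)_+} \qquad (x \in X).
\end{align}

Testing~\eqref{eq:forced} with $y$ gives $\frac12(\norm{y}^2)' \le -\omega\norm{y}^2+\kappa|\Omega|-\norm{y}^p/C+\norm{\eta}\norm{y}$, where $\omega>0$ is the first Dirichlet eigenvalue. The last three terms have a negative sum once $\norm{y} \ge C(1+\norm{\eta}^{1/(p-1)})$. So there is $C_*$ with
\begin{align} \label{eq:dissip}
\norm{y(t)}_\Theta \le \e^{-\omega t}\norm{y(0)}_\Theta + C_*\big(1+\norm{\eta}_\infty^{1/(p-1)}\big).
\end{align}

\begin{thm} \label{thm:weak}
Under Condition~\ref{cond}, equation~\eqref{eq:rd} is input-to-state stable w.r.t.~$\Theta$.
\end{thm}

\begin{proof}
By~\eqref{eq:dissip} and~\eqref{eq:lip}, Corollary~\ref{cor:abstract} applies.
\end{proof}

The next lemma reduces the search for good gains to small inputs and large times.

\begin{lm} \label{lm:upgrade}
Let $r_1>0$. Let $\gamma\ge0$ be nondecreasing with $\gamma(r) \to 0$ as $r\to0$ and $\gamma(r) \ge C_*(1+r^{1/(p-1)})$ for $r>r_1$. Suppose that for each $s$ there is $T_s$ such that $\norm{y(t,y_0,u)}_\Theta \le \gamma(\norm{u}_\infty)$ whenever $\norm{y_0}_\Theta \le s$, $0<\norm{u}_\infty \le r_1$ and $t \ge T_s+\norm{u}_\infty^{-2}$. Then $\gamma$ is a gain.
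\end{lm}

\begin{proof}
Take $\beta_0,\gamma_0$ from Theorem~\ref{thm:weak} and fix $r_0 \in (0,r_1)$. We may assume $T_s = T_1$ for $s \le 1$. Inputs with $\norm{u}_\infty \le r_0$ contribute at most $\beta_0(s,t)+\gamma_0(r_0)$ to $b(s,t)$. Those with $\norm{u}_\infty>r_1$ contribute at most $\e^{-\omega t}s$, by~\eqref{eq:dissip}. The remaining inputs contribute nothing after time $T_s+r_0^{-2}$. For these inputs and $y_0 \in \Theta$, the assumed bound holds for all $t \ge 0$, because we can prepend an arbitrarily long piece of the backward orbit of $y_0$ with zero input. By~\eqref{eq:lip} they therefore contribute at most $s\exp(\Lambda(T_s+r_0^{-2}))$ at any time. As $r_0$ is arbitrary, Lemma~\ref{lm:KL} applies.
\end{proof}

\section{Optimal gains for reaction-diffusion equations}

\subsection{The distance as a Lyapunov function}

For $q \in \Eq$ let $L_q := \Delta+g'(q)$ with Dirichlet conditions. For $x \in D(F)\setminus\Theta$ choose a nearest point $\pi(x) \in \Theta$ and put
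\[
n(x) := \frac{x-\pi(x)}{\norm{x}_\Theta}, \qquad Q(x) := \frac{\scprd{n(x),F(x)-F(\pi(x))}}{\norm{x}_\Theta} \le \Lambda.
\]
Expanding $\norm{x-\theta'}^2 \ge \norm{x-\pi(x)}^2$ gives
\begin{align} \label{eq:prox}
2\norm{x}_\Theta \scprd{n(x),\theta'-\pi(x)} \le \norm{\theta'-\pi(x)}^2 \qquad (\theta' \in \Theta).
\end{align}
We call a sequence $(x_j)$ in $D(F)\setminus\Theta$ \emph{critical} if it converges to some $q \in \Eq$ and $\liminf Q(x_j) \ge 0$.

\begin{lm} \label{lm:basic}
\begin{itemize}
\item[(i)] Let $y$ solve~\eqref{eq:forced} with $\norm{y(0)}_\Theta \le s$ and $\norm{\eta}_\infty \le r \le 1$. Then $\norm{y(t)}_{H^1} \le R(s)$ for $t \ge 1$. For $\delta>0$, the times $t < r^{-2}$ with $\dist(y(t),\Eq)>\delta$ form a set of measure at most $T(s,\delta)$. Here $r^{-2} := \infty$ if $r=0$.
\item[(ii)] Along solutions of~\eqref{eq:forced}, $D(t) := \norm{y(t)}_\Theta$ satisfies $D' \le Q(y)D+\norm{\eta}$ almost everywhere on $\{D>0\}$.
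\item[(iii)] Every critical sequence $x_j \to q$ has a subsequence along which $n(x_j)$ converges in $X$ to a unit vector $n$. If $n$ is orthogonal to all eigenfunctions of $L_q$ with positive eigenvalue, then $L_qn=0$.
\item[(iv)] $\mu(r) \ge r^{1/(p-1)}/C$ for large $r$.
\end{itemize}
\end{lm}

\begin{proof}
(i) By~\eqref{eq:dissip} and testing with $y$, the integrals $\int_{t-1}^t E(y)$ are bounded in terms of $s$. Then~\eqref{eq:energy} bounds $E(y(t))$ for $t \ge 1$, and also $\int_1^{r^{-2}}\norm{F(y)}^2$. It remains to note that $\norm{F}$ is bounded away from $0$ outside the $\delta$-neighborhood of $\Eq$. Indeed, a sequence with $F(y_j) \to 0$ is bounded in $H^1_0$, and its limit points in $X$ lie in $\Eq$ because $F$ is closed.

(ii) With $\theta := \pi(y(t))$ we have $D(t+\tau) \le \norm{y(t+\tau)-\theta(\tau)}$, with equality at $\tau=0$. Differentiate at $\tau=0$.

(iii) With $n_j := n(x_j)$ we have $Q(x_j) = \int_\Omega b_jn_j^2-|\nabla n_j|^2$, where $b_j \le \Lambda$ and, along a subsequence, $b_j \to g'(q)$ almost everywhere. So $(n_j)$ is bounded in $H^1_0$, and a subsequence converges in $X$ and almost everywhere. Fatou's lemma for $(\Lambda-b_j)n_j^2$ gives $\int_\Omega g'(q)n^2-|\nabla n|^2 \ge 0$. Now expand $n$ in eigenfunctions.

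(iv) Choose a unit vector $u_0$ and $\psi \in C_c^\infty(\Omega)$ with $\scprd{hu_0,\psi}=1$. A minimizer $y$ of $E-r\scprd{hu_0,\cdot}$ solves $F(y)+rhu_0=0$. Testing with $\psi$ gives $r \le C(1+\norm{y}_{L^p}^{p-1})$, and testing with $y$ gives $\norm{y}_{L^p}^p \le C(1+r\norm{y})$. Hence $\norm{y} \ge r^{1/(p-1)}/C$ for large $r$.
\end{proof}

\subsection{The Morse--Smale case in any dimension}

We call the undisturbed equation \emph{Morse--Smale} if for no $\theta \in \Theta$ the adjoint equation
\begin{align} \label{eq:adjoint}
-\dot\psi = \Delta\psi+g'(\theta(t))\psi, \qquad \psi|_{\partial\Omega}=0,
\end{align}
has a nonzero solution that is bounded in $X$ on all of $\R$. This is the analytic form of hyperbolicity of the equilibria and transversality of their stable and unstable manifolds; see~\cite{BP}.

\begin{thm} \label{thm:MS}
Suppose that Condition~\ref{cond} holds and that the undisturbed equation is Morse--Smale or, more generally, has no critical sequence. Then there are $C,\nu>0$ such that all solutions of~\eqref{eq:rd} satisfy
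\[
\norm{y(t,y_0,u)}_\Theta \le C\e^{-\nu t}\norm{y_0}_\Theta + C\min\big\{\norm{u}_\infty,\norm{u}_\infty^{1/(p-1)}\big\} \qquad (t \ge 0),
\]
and every gain is at least $\min\{r,r^{1/(p-1)}\}/C$.
\end{thm}

\begin{proof}
\emph{First step: a Morse--Smale equation has no critical sequence.} Suppose $x_j \to q$ is critical, with $n(x_j) \to n$. Let $\psi_j$ solve~\eqref{eq:adjoint} along $\theta_j := \pi(x_j)$ for $t \le 0$, with $\psi_j(0)=n(x_j)$.

Fix $j$. All equilibria are hyperbolic, so for very negative $t$ the point $\theta_j(t)$ lies on the local unstable manifold $W \subset \Theta$ of some $q' \in \Eq$. By~\eqref{eq:prox}, $n(x_j)$ is orthogonal to every $C^1$ curve in $\Theta$ through $\theta_j$. By duality, $\psi_j(t)$ is orthogonal to $T_{\theta_j(t)}W$, and this space tends to the unstable space of $L_{q'}$ as $t \to -\infty$. Hence $(\norm{\psi_j}^2)' = -2\scprd{\psi_j,(\Delta+g'(\theta_j(t)))\psi_j} \ge 0$ for very negative $t$. Thus $M_j := \sup_{t\le0}\norm{\psi_j(t)}$ is finite.

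Suppose $M_j \to \infty$ along a subsequence, and pick $t_j$ with $\norm{\psi_j(t_j)} \ge M_j/2$. Then $t_j \to -\infty$. By parabolic smoothing and the compactness of $\Theta$, a subsequence of $\psi_j(t_j+\cdot)/M_j$ converges to a nonzero bounded solution of~\eqref{eq:adjoint} on $\R$, which is excluded. So $(M_j)$ is bounded. Then $\e^{L_qt}n = \lim\psi_j(-t)$ is bounded for $t \ge 0$, and $n$ is orthogonal to the unstable space of $L_q$. Lemma~\ref{lm:basic}(iii) gives $L_qn=0$, contradicting hyperbolicity.
\smallskip

\emph{Second step: the upper bound.} If there is no critical sequence, then $Q \le -\nu<0$ near $\Eq$. For $u=0$, Lemma~\ref{lm:basic}(i) and (ii) give $D(t) \le C_s\e^{-\nu t}D(0)$ whenever $D(0) \le s$. Using~\eqref{eq:dissip} for large $D(0)$, we find $T$ such that $D(T) \le D(0)/2$ for all undisturbed solutions. By~\eqref{eq:lip}, disturbed solutions satisfy $D(t+T) \le D(t)/2+C\norm{u}_\infty$, and $D(t+\tau) \le C(D(t)+\norm{u}_\infty)$ for $0\le\tau \le T$. Iteration gives the claim for $\norm{u}_\infty \le 1$. For larger inputs use~\eqref{eq:dissip}.
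\smallskip

\emph{Third step: the lower bound.} For large $r$ use Lemma~\ref{lm:basic}(iv). By monotonicity it remains to treat $r \le 1$. Choose a unit vector $u_0$ such that $h_0 := hu_0$ has $(h_0)_+ \ne 0$, and $h_1 \in C_c^\infty(\Omega)$ close to $h_0$. For $t\le1$, the function $q^++rth_1$ solves~\eqref{eq:forced} with $\eta = rh_1+O(rt)$. By~\eqref{eq:lip} there is $\tau>0$ with
\[
\norm{y(\tau,q^+,ru_0)-q^+-r\tau h_0} \le r\tau\norm{(h_0)_+}/2 \qquad (r \le 1).
\]
By~\eqref{eq:qplus}, every gain is at least $r\tau\norm{(h_0)_+}/2$.
\end{proof}

\subsection{Unstable leaves in dimension one} \label{sect:leaves}

From now on $\Omega=(0,\ell)$ and $g \in C^2(\R)$. The eigenvalues $\lambda_1(q)>\lambda_2(q)>\dotsb$ of $L_q$ are simple and continuous in $q$. The normalized eigenfunction $\phi_m(q)$ has $m-1$ interior zeros, and all its zeros are simple. When $q$ is fixed, $P_m$ is the orthogonal projection onto the span of $\phi_1(q),\dots,\phi_m(q)$, $k\ge0$ is the number of positive eigenvalues of $L_q$, and $P := P_k$.

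Let $Z(v)$ be the number of sign changes of $v$. It is lower semicontinuous. Under Dirichlet conditions it is locally constant in $C^1$ at functions whose zeros in $[0,\ell]$ are simple, such as differences of two distinct equilibria. For $\theta \ne \theta'$ in $\Theta$, the \emph{difference} $v(t) := \theta'(t)-\theta(t)$ solves $\dot v = \Delta v+bv$, where $|b| \le B$ with a uniform constant $B$. By Angenent's theorem~\cite{An88}, $Z(v(t))$ is finite and nonincreasing, and $Z(v(t_1))>Z(v(t_2))$ if $v(t)$ has a multiple zero in $[0,\ell]$ for some $t \in (t_1,t_2)$.

\begin{lm} \label{lm:diff}
\begin{itemize}
\item[(i)] All differences satisfy $\norm{v(t)}_{C^{1,1/2}} \le C\norm{v(t)}$ and $|(\log\norm{v})'| \le C$.
\item[(ii)] Let $\theta_j \ne \theta_j'$ both tend to $q \in \Eq$, with differences $v_j$. Along a subsequence, $v_j(0)/\norm{v_j(0)}$ converges in $C^1$ to a finite combination $\tau$ of eigenfunctions of $L_q$, and $(\log\norm{v_j})'(0) \to \scprd{\tau,L_q\tau}$. If $Z(v_j(s_j))<m$ for some $s_j \to -\infty$, then $P_m\tau=\tau$. If $Z(v_j(s_j)) \ge m$ for some $s_j \to +\infty$, then $P_m\tau=0$.
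\item[(iii)] If two distinct orbits in $\Theta$ tend to the same $q$ as $t \to -\infty$, or as $t \to +\infty$, then in that limit $v/\norm{v} \to \pm\phi_m(q)$ in $C^1$ and $(\log\norm{v})' \to \lambda_m(q)$ for some $m$.
\item[(iv)] For every $\theta \in \Theta$ the limit $\alpha(\theta) := \lim_{t\to-\infty}\theta(t) \in \Eq$ exists.
\end{itemize}
\end{lm}

\begin{proof}
(i) We use the cone argument from the theory of inertial manifolds. Let $\omega_N := (\pi N/\ell)^2$, choose $N$ with $\omega_{N+1}-\omega_N \ge 2B$, and let $\Pi$ project onto the first $N$ Dirichlet modes. Then $H := \norm{(1-\Pi)v}^2-\norm{\Pi v}^2$ satisfies $H' \le -2(\omega_N+B)H$. As $H$ is bounded on $\R$, it follows that $H \le 0$. Consequently $(\norm{\Pi v}^2)' \ge -C\norm{\Pi v}^2$, and so $\norm{v(t-1)} \le C\norm{v(t)}$. Parabolic smoothing gives the first estimate. The second follows from $(\log\norm{v})' = \norm{v}^{-2}\int_\Omega bv^2-|\nabla v|^2$.

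(ii) By (i), a subsequence of $v_j(t)/\norm{v_j(0)}$ converges in $C^1$, locally uniformly in $t$, to a nonzero exponentially bounded solution of $\dot v=L_qv$ on $\R$. Such a solution is a finite sum $\sum_{i=m_1}^{m_2} c_i\e^{\lambda_i(q)t}\phi_i(q)$ with $c_{m_1}c_{m_2} \ne 0$. Its zeros are simple for large $|t|$. It has $m_2-1$ sign changes near $-\infty$ and $m_1-1$ near $+\infty$. The claims follow from the monotonicity of $Z$.

(iii) Apply the proof of (ii) to time shifts by $t_j \to \mp\infty$. It shows that $Z(v(t_j+T))$ is bounded along a subsequence, for a suitable $T$. By monotonicity $Z(v(t))$ is eventually constant, say equal to $m-1$. By (ii), the only possible limit points of $v/\norm{v}$ are then $\pm\phi_m(q)$, and by continuity only one of them occurs.

(iv) Otherwise the connected limit set contains equilibria $q_1,q_2,q_3$ with strictly increasing slopes at $0$. Then $\theta(t)-q_2$ has a multiple zero at $0$ at arbitrarily negative times, so $Z(\theta(t)-q_2) \to \infty$ as $t \to -\infty$. But this number equals $Z(q_1-q_2)$ whenever $\theta(t)$ is close to $q_1$.
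\end{proof}

For $m\ge0$, write $\theta \sim_m \theta'$ if $\theta=\theta'$ or $Z(\theta'(t)-\theta(t))<m$ for all $t \in \R$. This relation on $\Theta$ is closed and invariant under the flow. If $\alpha(\theta)=\alpha(\theta')=q'$ and $\lambda_{m+1}(q')<\omega_*<\lambda_m(q')$, then Lemma~\ref{lm:diff}(iii) shows that
\begin{align} \label{eq:rate}
\theta \sim_m \theta' \quad \Longleftrightarrow \quad \norm{\theta'(t)-\theta(t)} = O(\e^{\omega_*t}) \text{ as } t \to -\infty.
\end{align}

\begin{lm} \label{lm:index}
Let $\theta_j \to q$ in $\Theta$ and $\theta_j(s_j) \to q'$ with $s_j \le 0$, where $q \ne q'$ are equilibria. Then $Z(q'-q) \ge k$ and $\lambda_{k+1}(q') \ge 0$.
\end{lm}

\begin{proof}
Put $N := Z(q'-q)$. Let $t_j$ minimize $\norm{\theta_j(t)-q}$ on $[s_j,0]$. Then $\theta_j(t_j) \to q$, hence $s_j-t_j \to -\infty$, and the derivative of $\norm{\theta_j(t)-q}$ at $t_j$ is nonpositive. Since $Z(\theta_j(s_j)-q)=N$ for large $j$, Lemma~\ref{lm:diff}(ii) gives $\lambda_{N+1}(q) \le 0$, that is, $N \ge k$.

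Now let $t_j$ minimize $\norm{\theta_j(t)-q'}$ on $[s_j,0]$. Then $\theta_j(t_j) \to q'$, $t_j \to -\infty$, the derivative at $t_j$ is nonnegative, and $Z(\theta_j(0)-q')=N$ for large $j$. Lemma~\ref{lm:diff}(ii) gives $0 \le \lambda_{N+1}(q') \le \lambda_{k+1}(q')$.
\end{proof}

If $k \ge 1$, then $\lambda_k$ has a positive minimum on the compact set $\Eq_q := \{q\} \cup \{q' \in \Eq : \lambda_{k+1}(q') \ge 0\}$. By the lemma, $\alpha(\theta)$ approaches $\Eq_q$ as $\theta \to q$. Therefore
\begin{align} \label{eq:alpha}
\lambda_k(\alpha(\theta))>0 \qquad \text{for all } \theta \in \Theta \text{ near } q.
\end{align}

\begin{lm} \label{lm:local}
For $q \in \Eq$ and $m \ge 1$ there is an open neighborhood of $q$ in $\Theta$ in which the following holds.
\begin{itemize}
\item[(i)] If $\theta \sim_m \theta'$, then $\norm{\theta'-\theta} \le 2\norm{P_m(\theta'-\theta)}$.
\item[(ii)] If $\lambda_m(\alpha(\theta))>0$, then for every sufficiently small $a \in P_mX$ there is $\theta' \sim_m \theta$ in the neighborhood with $P_m(\theta'-\theta)=a$.
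\end{itemize}
\end{lm}

\begin{proof}
Part (i) follows from Lemma~\ref{lm:diff}(ii). For (ii), let $q' := \alpha(\theta)$ and $L := L_{q'}$, let $\Pi$ project onto the first $m$ eigenfunctions of $L$, and fix a positive $\omega_* \in (\lambda_{m+1}(q'),\lambda_m(q'))$. For $a' \in \Pi X$ and $t \le t_0$ consider the Lyapunov--Perron equation
\[
v(t) = \e^{L(t-t_0)}a' + \int_{t_0}^t \e^{L(t-s)}\Pi N(s,v(s)) \d s + \int_{-\infty}^t \e^{L(t-s)}(1-\Pi)N(s,v(s)) \d s,
\]
where $N(s,v) := g(\theta(s)+v)-g(\theta(s))-g'(q')v$. If $t_0$ is very negative, $N(s,\cdot)$ has an arbitrarily small Lipschitz constant from a small ball of $H^1_0$ to $X$. For small $a'$, the contraction principle in the norm $\sup_{t \le t_0}\e^{-\omega_*(t-t_0)}\norm{v(t)}_{H^1}$ yields a solution that is continuous in $a'$, vanishes for $a'=0$ and has $\Pi v(t_0)=a'$. The functions $\theta(\cdot)+v$ are backward bounded solutions, so they extend to orbits in $\Theta$. Evaluating them at time $0$, we obtain a continuous injection of an $m$-dimensional ball into $\Theta$ that maps the center to $\theta$. Its values are pairwise $\sim_m$-related by~\eqref{eq:rate}. By (i), its composition with $P_m$ is injective near the center, hence open by invariance of domain.
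\end{proof}

For $m=k$, the leaves obtained in this way have a uniform size.

\begin{lm} \label{lm:leaves}
For $q \in \Eq$ there are $\rho_0,\nu_0,C>0$ such that the following holds in $\mathcal N := \{\theta \in \Theta : \norm{\theta-q} \le 6\rho_0\}$.
\begin{itemize}
\item[(i)] If $\theta \sim_k \theta'$, then $\norm{\theta'(t)-\theta(t)} \le C\e^{\nu_0t}\norm{\theta'-\theta}$ for $t \le 0$. Moreover, $\sim_k$ is an equivalence relation on $\mathcal N$.
\item[(ii)] For $\xi \in \Theta$ with $\norm{\xi-q}<\rho_0$ and $a \in PX$ with $\norm{a} \le 2\rho_0$, there is exactly one $\Psi(\xi,a) \in \mathcal N$ with $\Psi(\xi,a) \sim_k \xi$ and $P(\Psi(\xi,a)-\xi)=a$. The map $\Psi$ is continuous, and $\norm{\Psi(\xi,a)-\xi} \le 2\norm{a}$.
\end{itemize}
\end{lm}

\begin{proof}
The case $k=0$ is trivial, so let $k \ge 1$ and $2\nu_0 := \min_{\Eq_q}\lambda_k$.

(i) By Lemma~\ref{lm:diff}(ii) there is $\delta>0$ such that the difference of two distinct $\sim_k$-related points satisfies $(\log\norm{v})'(t) \ge \nu_0$ whenever $\dist(\theta(t),\Eq_q) \le \delta$ and $\norm{v(t)} \le \delta$. By Lemma~\ref{lm:index} there is $\delta'>0$ such that, for $\theta$ near $q$ and $t \le 0$, the inequality $\dist(\theta(t),\Eq) \le \delta'$ implies $\dist(\theta(t),\Eq_q) \le \delta$. By Lemma~\ref{lm:basic}(i), the times with $\dist(\theta(t),\Eq)>\delta'$ have uniformly bounded measure, and at those times $(\log\norm{v})' \ge -C$. Hence $\norm{v(t)} \le C\e^{\nu_0t}\norm{v(0)}$ as long as $\norm{v} \le \delta$ on $[t,0]$. If $\rho_0$ is small, this holds for all $t \le 0$ by continuity. In particular $\alpha(\theta)=\alpha(\theta')$, and transitivity follows from~\eqref{eq:rate}.

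(ii) Shrink $\rho_0$ so that~\eqref{eq:alpha} and Lemma~\ref{lm:local} with $m=k$ apply in $\mathcal N$. Uniqueness and the estimate follow from transitivity and Lemma~\ref{lm:local}(i). In particular, $\Psi(\xi,a)$ lies within $5\rho_0$ of $q$ when it exists. The set of $a$ for which it exists contains $0$ and is closed by compactness. It is relatively open in the ball $\norm{a}\le2\rho_0$ by Lemma~\ref{lm:local}(ii) and transitivity. So it is the whole ball. Continuity follows from uniqueness, compactness and the closedness of $\sim_k$.
\end{proof}

\subsection{Exposed equilibria}

Let $q \in \Eq$ and let $\phi$ be a unit vector with $L_q\phi=0$, so that $\phi=\pm\phi_{k+1}(q)$. We call the pair $(q,\phi)$ \emph{exposed} if $\phi$ is not tangent to $\Theta$ at $q$, that is, if there is no sequence $\theta_j \to q$ in $\Theta\setminus\{q\}$ with $(\theta_j-q)/\norm{\theta_j-q} \to \phi$.

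Whether or not $(q,\phi)$ is exposed, the invariant manifold theorems~\cite{He81,CL,CLL} provide the following $C^1$ manifolds near $q$ in $H^1_0$.
\begin{itemize}
\item The strong unstable manifold $\{q+\sigma(a)\} \subset \Theta$, where $a \in PX$ is small, $P\sigma(a)=a$, $\sigma(0)=0$ and $\sigma'(0)=\mathrm{id}$. One has $F(q+\sigma(a)) = \sigma'(a)f^{\mathrm u}(a)$ with $f^{\mathrm u}(a) = L_qa+o(\norm{a})$. By Lemma~\ref{lm:leaves}(i), it contains all $\theta \sim_k q$ near $q$.
\item A center manifold $\{q+\chi(c)\}$, where $c \in \R$ is small, $\scprd{\chi(c),\phi}=c$, $\chi(0)=0$ and $\chi'(0)=\phi$. It contains all equilibria near $q$, and
\begin{align} \label{eq:center}
F(q+\chi(c)) = f(c)\chi'(c), \qquad f(c) = \scprd{g(q+\chi(c))-g(q)-g'(q)\chi(c),\phi}.
\end{align}
In particular $f \in C^1$, $f(0)=0$ and $f'(c)=O(c)$.
\item A locally positively invariant center-stable manifold, given by an equation $P(y-q) = \Gamma((1-P)(y-q))$ with $\Gamma(z) = o(\norm{z}_{H^1})$.
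\end{itemize}
If $c_-<c_+$ are small and $f(c_-) \le 0 \le f(c_+)$, then $[c_-,c_+]$ is backward invariant under $\dot c=f(c)$, and therefore
\begin{align} \label{eq:arc}
q+\chi([c_-,c_+]) \subset \Theta.
\end{align}

\begin{lm} \label{lm:exposed}
If $(q,\phi)$ is exposed, then $f(c)<0$ for all small $c>0$. There are only finitely many exposed pairs.
\end{lm}

\begin{proof}
The first claim follows from~\eqref{eq:arc} with $c_-=0$. Suppose that distinct equilibria $q_j$ from exposed pairs converge to some $q$. Then $L_q$ has a kernel, and after passing to a subsequence, $q_j=q+\chi(c_j)$ with a strictly monotone null sequence of zeros $c_j$ of $f$. By~\eqref{eq:arc}, both directions $\pm\chi'(c_j)$ are tangent to $\Theta$ at $q_j$ for $j \ge 2$. Differentiating~\eqref{eq:center} at $c_j$ gives $L_{q_j}\chi'(c_j)=f'(c_j)\chi'(c_j)$. Since $f'(c_j) \to 0$ and $L_{q_j}$ has only one eigenvalue near $0$, the vector $\chi'(c_j)$ spans $\ker L_{q_j}$ for large $j$. This contradicts exposedness.
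\end{proof}

By the inverse function theorem,
\[
y = q+\sigma(a)+\chi(c)+w, \qquad a \in PX,\ c \in \R,\ w \in (1-P_{k+1})X,
\]
defines $C^1$ coordinates on a neighborhood of $q$ in $X$. Their derivative at $q$ is the orthogonal splitting. Put
\[
\Co := \{ y : \norm{a} \le \rho,\ \norm{w} \le c \le \rho \}, \qquad V(y) := (c+\norm{w})\,\e^{-K\norm{a}}.
\]
Let $R := R(1)+1$, with $R(1)$ from Lemma~\ref{lm:basic}(i).

\begin{lm} \label{lm:cone}
Suppose $f(c)<0$ for all small $c>0$. There are $K,\nu_1>0$ such that the following holds for all small $\rho$. On $\Co$ one has $c/2 \le V \le 2c$ and $\norm{y}_\Theta \le \norm{y-q-\sigma(a)} \le 3c$. If $y$ solves~\eqref{eq:forced} with $\norm{y}_{H^1} \le R$, then for almost all $t$ with $y(t) \in \Co$,
\begin{align} \label{eq:V}
V' \le \tfrac12f(c) - \tfrac{\nu_1}{4}\big(\norm{w}+c\norm{a}\big) + 6\norm{\eta(t)}.
\end{align}
Such a solution cannot leave $\Co$ at a time when $\norm{a}<\rho$ and $8\norm{\eta}_\infty/\nu_1<c<\rho$.
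\end{lm}

\begin{proof}
We have $F(y) = F(q+\sigma)+F(q+\chi)+L_qw+N$, where
\[
N := \big[g(q+\sigma+\chi)-g(q+\sigma)-g(q+\chi)+g(q)\big] + \big[g(y)-g(y-w)-g'(q)w\big].
\]
Since $g \in C^2$ and $\norm{w}_{L^\infty}^2 \le 2\norm{w}\norm{w}_{H^1}$, we get $\norm{N} \le C_0\norm{a}|c|+\eps\norm{w}$ when all coordinates have size at most $2\rho$. Here $\eps \to 0$ as $\rho \to 0$. Equation~\eqref{eq:forced} becomes
\[
\sigma'(a)\big(\dot a-f^{\mathrm u}(a)\big) + \chi'(c)\big(\dot c-f(c)\big) + \big(\dot w-L_qw\big) = N+\eta.
\]
The last bracket lies in $(1-P_{k+1})X$, and the splitting on the left is almost orthogonal. So each of the three brackets has norm at most $e := 2(\norm{N}+\norm{\eta})$. Let $2\nu_1$ be the smallest modulus of a nonzero eigenvalue of $L_q$. Then, almost everywhere,
\[
\norm{a}' \ge \nu_1\norm{a}-e, \qquad |\dot c-f(c)| \le e, \qquad \norm{w}' \le -\nu_1\norm{w}+e.
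\]
Take $K := 1+6C_0/\nu_1$, and $\rho$ so small that $2K\rho \le 1$ and $12\eps \le \nu_1$. On $\Co$ we then have $\frac12 \le \e^{-K\norm{a}} \le 1$ and
\[
\e^{K\norm{a}}V' \le f(c)-\nu_1\norm{w}-K\nu_1c\norm{a}+3e \le f(c)-\tfrac{\nu_1}{2}\big(\norm{w}+c\norm{a}\big)+6\norm{\eta}.
\]
This proves~\eqref{eq:V}, and the bounds on $V$ and $\norm{y}_\Theta$ are clear. Finally, where $c \le \norm{w} \le 2c$ we have, for small $\rho$,
\[
(\norm{w}-c)' \le -\nu_1\norm{w}+|f(c)|+2e \le -\tfrac{\nu_1}{2}c+4\norm{\eta}.
\]
This gives the last claim.
\end{proof}

We can now locate all critical sequences. This is the central step of the paper.

\begin{prop} \label{prop:critical}
Every critical sequence $x_j \to q$ has a subsequence along which $\pi(x_j) \sim_k q$ and $n(x_j) \to \phi$, where $(q,\phi)$ is an exposed pair.
\end{prop}

\begin{proof}
Put $\theta_j := \pi(x_j)$ and $q_j := \alpha(\theta_j)$, and pass to a subsequence with $n(x_j) \to \phi$. By~\eqref{eq:prox}, along any further subsequence and for any $\theta_j' \in \Theta\setminus\{\theta_j\}$,
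\begin{align} \label{eq:test}
\norm{\theta_j'-\theta_j} = o(\norm{x_j}_\Theta) \quad \text{and} \quad \frac{\theta_j'-\theta_j}{\norm{\theta_j'-\theta_j}} \to \tau \qquad \text{imply} \qquad \scprd{\phi,\tau} \le 0.
\end{align}

\emph{First step: $L_q\phi=0$, and $\lambda_{k+1}(q_j) \le 0$ for large $j$.} Suppose $\lambda_m(q_j)>0$ for infinitely many $j$, and let $\tau \in P_mX$ be a unit vector. Lemma~\ref{lm:local} gives $\theta_j' \sim_m \theta_j$, as close to $\theta_j$ as we like, such that $P_m(\theta_j'-\theta_j)$ is a positive multiple of $\tau$. By Lemma~\ref{lm:diff}(ii) the normalized differences tend to $\tau$. Since $\tau$ is arbitrary, \eqref{eq:test} gives $P_m\phi=0$. By~\eqref{eq:alpha} we conclude that $P\phi=0$, so $L_q\phi=0$ by Lemma~\ref{lm:basic}(iii). Then $P_{k+1}\phi \ne 0$, which gives the second claim.
\smallskip

Say that a function has the \emph{type of $\phi$} if it vanishes at $0$ and $\ell$, has exactly $k$ interior zeros, all its zeros are simple, and its slope at $0$ has the same sign as that of $\phi$. Under Dirichlet conditions this is an open property in $C^1$. Call $j$ \emph{accessible} if there are $\tilde\theta \sim_k \theta_j$ with $\norm{\tilde\theta-q}<\rho_0$, points $\xi_i \to \tilde\theta$ in $\Theta$ and times $t_i \to -\infty$ such that $v_i := \xi_i(t_i)-\tilde\theta(t_i)$ satisfies
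\[
\e^{\nu_0t_i} = o(\norm{v_i}), \qquad v_i/\norm{v_i} \text{ converges in $C^1$ to a function of the type of } \phi.
\]

\emph{Second step: only finitely many $j$ are accessible.} For large accessible $j$ put $\theta^i := \Psi(\xi_i,P(\theta_j-\xi_i))$. By Lemma~\ref{lm:leaves}(ii), $P\theta^i=P\theta_j$ and $\theta^i \to \theta_j$. By Lemmas~\ref{lm:leaves}(i) and~\ref{lm:diff}(i),
\[
\theta^i(t_i)-\theta_j(t_i) = v_i+O(\e^{\nu_0t_i}) \qquad \text{in } C^1,
\]
so this function has the type of $\phi$ for large $i$. Choose such an $i$ with $t_i \le -j$ and $\norm{\theta^i-\theta_j} \le \norm{x_j}_\Theta/j$, and set $\theta_j' := \theta^i$.

If there were infinitely many such $j$, then by Lemma~\ref{lm:diff}(ii) a subsequence of the normalized differences $(\theta_j'-\theta_j)/\norm{\theta_j'-\theta_j}$ would converge in $C^1$ to some $\tau \in P_{k+1}X$ with $P\tau=0$. So $\tau=\pm\phi$, and $Z(\theta_j'-\theta_j)=k$ for large $j$ in the subsequence. Thus the zero number does not drop on $[t_i,0]$, and the slope of the difference at the left endpoint keeps its sign. Hence $\tau=\phi$, contradicting~\eqref{eq:test}.
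\smallskip

\emph{Third step: $\theta_j \sim_k q_j$ for large $j$, and $q_j \to q$.} Suppose that $j$ is large and $\theta_j \not\sim_k q_j$. Apply Lemma~\ref{lm:diff}(iii) to $\theta_j(t)-q_j$ as $t \to -\infty$. The resulting index $m$ satisfies $m>k$ and $\lambda_m(q_j) \ge 0$. By the first step, $m=k+1$ and $\lambda_{k+1}(q_j)=0$. So $\theta_j(t)-q_j$ does not decay exponentially. Neither does $\theta_j(t+s)-\theta_j(t)$ for $s \ne 0$, as one sees by summing a telescoping series. By Lemma~\ref{lm:diff}(iii), this difference has exponential rate $0$ and its direction tends to $\pm\phi_{k+1}(q_j)$. The sign is reversed when $s$ is replaced by $-s$. Taking $\tilde\theta := \theta_j$, $\xi_i := \theta_j(\pm1/i)$ with the appropriate sign, and $t_i$ sufficiently negative, we see that $j$ is accessible. So the first claim follows from the second step.

Any limit point $q'$ of $(q_j)$ now satisfies $q' \sim_k q$. By Lemma~\ref{lm:index}, $q'=q$.
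\smallskip

\emph{Fourth step: $q_j=q$ for large $j$, and $f(c)<0$ for small $c>0$.} Write $q_j=q+\chi(c_j)$ with $f(c_j)=0$ and $c_j \to 0$. If one of the two claims fails, there are intervals $J=[c_-,c_+]$, arbitrarily close to $0$, such that $f(c_-) \le 0 \le f(c_+)$ and $c_j \in [c_-,c_+)$ for infinitely many $j$. Indeed, if infinitely many $c_j$ are nonzero and have the same sign, take the interval between $0$ and one of them. Otherwise take $J=[0,c]$ with $c>0$ and $f(c) \ge 0$.

By~\eqref{eq:arc}, $q+\chi(J) \subset \Theta$. If $J$ is close enough to $0$, then $|f'| \le \nu_0/2$ on $J$. Moreover, the directions of the chords $\chi(c')-\chi(c)$ with $c<c'$ in $J$ are close to $\phi$ in $X$. By Lemma~\ref{lm:diff}(i), they lie in a $C^1$-compact set of functions of the type of $\phi$. Take $\tilde\theta := q_j$ and $\xi_i := q+\chi(c_j+1/i)$ for large $i$. For $t \le 0$ we have $\xi_i(t)=q+\chi(c(t))$ with $c(t) \in J$ and $c(t)-c_j \ge \e^{\nu_0t/2}/i$. With $t_i := -i$ and a subsequence in $i$, this shows that infinitely many $j$ are accessible, a contradiction.
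\smallskip

\emph{Fifth step: $(q,\phi)$ is exposed.} Otherwise there are points $\xi=q+s\phi+o(s)$ in $\Theta$ along a sequence $s \searrow 0$. By Lemmas~\ref{lm:leaves}(ii) and~\ref{lm:diff}(i), the map
\[
a \mapsto \Gamma\big((1-P)(\Psi(\xi,a)-q)\big)-P(\xi-q)
\]
is continuous on the ball $\norm{a} \le s$ of $PX$ and has values of size $o(s)$. By Brouwer's theorem it has a fixed point $a=o(s)$. Then $\xi' := \Psi(\xi,a)=q+s\phi+o(s)$ lies in $\Theta$ and on the center-stable manifold.

By the fourth step, Lemma~\ref{lm:cone} applies. If $\rho$ is small, all points of $\Theta\cap\Co$ on the center-stable manifold satisfy $\norm{a} \le c$, by Lemma~\ref{lm:diff}(i). Fix $s$ so small that $\xi' \in \Co$, with $c<\rho/4$. As long as $\xi'(t)$ stays in $\Co$, it stays on the manifold and $V' \le f(c)/2\le0$. So $\norm{a} \le c<\rho$, and $c>0$ because $\xi'(t) \ne q$. Hence $\xi'(t)$ never leaves $\Co$, and $V' \le f(c)/2$ forces $\xi'(t) \to q$ as $t \to \infty$. Since $c \asymp \norm{\xi'(t)-q}$, the limiting direction in Lemma~\ref{lm:diff}(iii) is $\phi$, and the exponential rate is $0$. Now $\tilde\theta := q$, $\xi_i := \xi'(2i)$ and $t_i := -i$ show that all large $j$ are accessible, a contradiction.
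\end{proof}

\subsection{The optimal gain in dimension one}

Apply Lemma~\ref{lm:cone} to each of the finitely many exposed pairs, with common constants $\rho$ and $\nu_1$. For $r>0$ put
\[
\muc(r) := \max\big( \{r\} \cup \{ c \in [0,\rho] : |f(c)| \le r \text{ for some exposed pair} \} \big).
\]
By Lemma~\ref{lm:exposed}, $\muc(r) \to 0$ as $r \to 0$.

\begin{prop} \label{prop:window}
There are $C,\delta_1,r_1>0$ with the following property. If $0<r \le r_1$ and $y$ solves~\eqref{eq:forced} with $\norm{\eta} \le r$, $\norm{y}_{H^1} \le R$ and $\norm{y}_\Theta \le \delta_1$ on $[0,1/r]$, then $\norm{y(1/r)}_\Theta \le C\muc(14r)$.
\end{prop}

\begin{proof}
\emph{First step: choice of constants.} Let $\mathcal B_0$ be the union, over all exposed pairs, of the closed sets $\{x \in \Co : \norm{a} \le \rho/2,\ c \le 2\norm{x}_\Theta\}$. Along the subsequence from Proposition~\ref{prop:critical}, the points $\pi(x_j)$ have coordinates $c=0$ and $w=0$. So $x_j$ has $c=(1+o(1))\norm{x_j}_\Theta$ and $w=o(c)$, and eventually lies in $\mathcal B_0$. As $\Eq$ is compact, there are therefore $\delta,\nu>0$ such that
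\begin{align} \label{eq:Q}
Q(x) \le -\nu \qquad \text{if } x \in D(F)\setminus(\Theta\cup\mathcal B_0) \text{ and } \dist(x,\Eq) \le \delta.
\end{align}
Let $\mathcal X \subset \Theta\setminus\Eq$ be the compact, possibly empty set of all points $q+\sigma(a)$ with $\norm{a}=\rho$ that belong to exposed pairs. Decrease $\delta$ so that $\dist(\theta(t),\Eq)>2\delta$ for $\theta \in \mathcal X$ and $0 \le t \le 1$. Put
\[
\mathcal B := \{x \in \mathcal B_0 : \dist(x,\Eq) \le \delta\}, \qquad T_0 := T(1,\delta), \qquad M := C_1\muc(14r),
\]
where $C_1 := 4+24/\nu_1+2/\nu$. The numbers $\delta_1,r_1 \le 1$ will be small in terms of $\rho$, $\delta$ and $T_0$.
\smallskip

\emph{Second step: decomposition of the trajectory.} Let $D := \norm{y}_\Theta$. Let $t_0$ be the last time in $[0,1/r]$ with $D \le M$, and $t_0 := 0$ if there is none. We may assume $t_0<1/r$, so that $D \ge M$ on $[t_0,1/r]$. We split this interval into alternating phases, beginning with a possibly empty free phase. A \emph{free phase} lasts until $y$ is in $\mathcal B$, and hence in one of the sets $\Co$. The subsequent \emph{cone phase} lasts until $\norm{a}=\rho$. Put $W := D$ in free phases and $W := V(y)$ in cone phases.

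A cone phase starts with $V \le 4D \le 4\delta_1$. While $y \in \Co$ we have $c \ge M/3>\max\{\muc(14r),8r/\nu_1\}$. So $f(c)<-14r$, and~\eqref{eq:V} gives $V' \le -r$. In particular $c \le 8\delta_1<\rho$. By Lemma~\ref{lm:cone}, $y$ stays in $\Co$ for the whole phase, and $D \le 6V$ at its end.

When a cone phase is completed, $y$ is within $24\delta_1$ of $\mathcal X$. By~\eqref{eq:lip}, $\dist(y,\Eq)>\delta$ during the next unit of time, and no cone phase can start then. By Lemma~\ref{lm:basic}(i), there are at most $T_0+2$ cone phases.

In free phases, Lemma~\ref{lm:basic}(ii) and~\eqref{eq:Q} give $D' \le -\nu D/2 \le -r$ when $\dist(y,\Eq) \le \delta$. At the remaining times, which have measure at most $T_0$, we have $D' \le (\Lambda+2)D-r$.
\smallskip

\emph{Third step: conclusion.} Gr\"onwall's lemma for $W$, with a factor $4\cdot6$ for each cone phase, now gives
\[
D(1/r) \le C_2D(t_0)-r(1/r-t_0), \qquad C_2 := 24^{T_0+2}\e^{(\Lambda+2)T_0}.
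\]
If $\delta_1<1/C_2$, this excludes $t_0=0$. So $D(t_0)=M$ and $D(1/r) \le C_2M$.
\end{proof}

We call $h$ \emph{generic} if for no exposed pair $(q,\phi)$ the vector $\phi$ is orthogonal to the range of $h$. This is automatic if $h$ has dense range or if there is no exposed pair. For $U=\R$ it excludes only finitely many hyperplanes of $X$.

\begin{thm} \label{thm:main}
Suppose that Condition~\ref{cond} holds with $d=1$ and $g \in C^2(\R)$, and that $h$ is generic. Let $\mu$ be the static gain~\eqref{eq:mu}. Then there are $\beta \in \mathcal{KL}$ and $C>0$ such that
\[
\norm{y(t,y_0,u)}_\Theta \le \beta(\norm{y_0}_\Theta,t)+C\mu(C\norm{u}_\infty)
\]
for all $t \ge 0$, $y_0 \in X$ and $u \in L^\infty(\R^+_0,U)$. Conversely, every asymptotic gain is at least $\mu$.
\end{thm}

\begin{proof}
The converse follows by considering stationary solutions. Together with Theorem~\ref{thm:weak}, it shows that $\mu$ is finite and $\mu(r) \to 0$ as $r \to 0$.
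\smallskip

\emph{First step: $\muc(r) \le C\mu(Cr)$ for small $r$.} Let $(q,\phi)$ be exposed, and choose a unit vector $u_0$ such that $h_0 := hu_0$ has $\scprd{h_0,\phi} \ne 0$. The map $(y,s) \mapsto (F(y)+sh_0,\scprd{y-q,\phi})$ from $(H^2\cap H^1_0)\times\R$ to $X\times\R$ has an invertible derivative at $(q,0)$. So there is a curve $(y(c),s(c))$ through $(q,0)$ with
\[
F(y(c))+s(c)h_0=0, \qquad \scprd{y(c)-q,\phi}=c, \qquad y(c)=q+c\phi+o(c).
\]
Since $(q,\phi)$ is exposed, $\norm{y(c)}_\Theta \ge c/C$ for small $c>0$. The function $z := y(c)-q-\chi(c)$ is orthogonal to $\phi$, and by~\eqref{eq:center},
\[
L_qz+o(\norm{z}) = -s(c)h_0-f(c)\chi'(c).
\]
Hence $\norm{z} \le C(|s|+|f|)$. Taking the scalar product with $\phi$ gives $s\scprd{h_0,\phi}+f=o(|s|+|f|)$. Therefore
\begin{align} \label{eq:sf}
|s(c)| \asymp |f(c)| \qquad \text{and} \qquad c \le C\mu(C|f(c)|)
\end{align}
for small $c>0$. Since $f(c)=O(c^2)$, we also have $\muc(r) \ge \sqrt r/C>r$ for small $r$. This proves the claim if an exposed pair exists.

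If there is none, then $\muc(r)=r$ and $L_{q^+}$ is invertible. Indeed, a unit vector in its kernel with nonzero positive part would form an exposed pair with $q^+$, because $\theta \le q^+$ on $\Theta$. So for every unit vector $u_0$ and small $r$, the equation $F(y)+rhu_0=0$ has a solution $y=q^+-rL_{q^+}^{-1}hu_0+o(r)$. For a suitable $u_0$, \eqref{eq:qplus} gives $\mu(r) \ge r/C$.
\smallskip

\emph{Second step: conclusion.} By Theorem~\ref{thm:weak} and Lemma~\ref{lm:basic}(i), we can decrease $r_1$ and find times $T_s$ such that $\norm{y(t)}_\Theta \le \delta_1/2$ and $\norm{y(t)}_{H^1} \le R(1)$ whenever $\norm{y_0}_\Theta \le s$, $r := \norm{u}_\infty \le r_1$ and $t \ge T_s$. For $r>0$ and $t \ge T_s+r^{-2}$, Proposition~\ref{prop:window} on $[t-1/r,t]$ and the first step give $\norm{y(t)}_\Theta \le C\mu(Cr)$. By Lemma~\ref{lm:basic}(iv), we can enlarge $C$ so that $C\mu(Cr) \ge C_*(1+r^{1/(p-1)})$ for $r>r_1$. Now Lemma~\ref{lm:upgrade} applies.
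\end{proof}

The theorem does not extend to general systems~\eqref{eq:semilin}. Take $\dot x=(1+\mathrm i-|x|^2)x+u$ in $\mathbb C = \R^2$, whose attractor is the closed unit disc. Stationary solutions have $|x| \le |u|$, so the static gain vanishes on $[0,1]$. But for every $r>0$, the input $u(t)=r\e^{\mathrm it}$ produces a periodic solution outside the disc.

\begin{cor} \label{cor:gap}
Let the assumptions of Theorem~\ref{thm:main} hold.
\begin{itemize}
\item[(i)] If there is no exposed pair, the conclusion of Theorem~\ref{thm:MS} holds. Otherwise every asymptotic gain is at least $\sqrt r/C$ for small $r$.
\item[(ii)] If $g$ is real analytic, there is $N \in \N$ such that $\mu(r) \asymp r^{1/N}$ for small $r$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:critical} and the first step of the last proof. For (ii), the functions $s(c)$ are analytic and, by~\eqref{eq:sf}, not identically zero. So $\muc(r) \asymp r^{1/N}$, where $N$ is the largest of their vanishing orders, or $N=1$ if there is no exposed pair. Finally, $\muc(r) \le C\mu(Cr)$, and Proposition~\ref{prop:window} applied to stationary solutions gives $\mu(r) \le C\muc(14r)$.
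\end{proof}

For the Chafee--Infante equation, the genericity assumption can be dropped.

\begin{cor} \label{cor:CI}
Let $\Omega=(0,\pi)$, $g(y)=\lambda(y-y^3)$ with $\lambda>0$, and $h \ne 0$. Put $\gamma_*(r) := r^{1/3}$ if $\lambda=m^2$ with $m \in \N$ and $\sin(m\,\cdot)$ is not orthogonal to the range of $h$. Put $\gamma_*(r) := \min\{r,r^{1/3}\}$ otherwise. Then, for some $C$, the function $C\gamma_*$ is a gain and every asymptotic gain is at least $\gamma_*/C$.
\end{cor}

\begin{proof}
Here $p=4$, so $\mu(r) \asymp r^{1/3}$ for large $r$ by~\eqref{eq:dissip} and Lemma~\ref{lm:basic}(iv). All equilibria are hyperbolic, except for $0$ when $\lambda=m^2$ with $m\in\N$~\cite{CI,He81}. For other $\lambda$ there is no exposed pair, so $\mu(r) \asymp r$ for small $r$ and Theorem~\ref{thm:main} applies. Let now $\lambda=m^2$, and let $\phi$ be a unit multiple of $\sin(m\,\cdot)$.
\smallskip

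\emph{First step: $(0,\pm\phi)$ are exposed.} It suffices to show $Z(\theta) \le m-2$ for all $\theta \in \Theta\setminus\{0\}$; for $m=1$ this means $\Theta=\{0\}$. If $\alpha(\theta) \ne 0$, then $Z(\theta) \le Z(\alpha(\theta)) \le m-2$ by Sturm comparison with $\sin(m\,\cdot)$. If $\alpha(\theta)=0$, then $\theta(t)/\norm{\theta(t)} \to \pm\phi_i(0)$ as $t\to-\infty$, with $i \le m$. If $i=m$, then $(\scprd{\theta,\phi}^2)' = -2\lambda\scprd{\theta,\phi}\scprd{\theta^3,\phi}<0$ near $-\infty$, which is incompatible with $\alpha(\theta)=0$. So $Z(\theta) \le i-1 \le m-2$.

By~\eqref{eq:center}, $f(c)=-\lambda c^3\int_\Omega\phi^4+o(c^3)$. If $h$ is generic, the proof of Corollary~\ref{cor:gap} gives $\mu(r) \asymp r^{1/3}$ for small $r$, and we are done. From now on let the range of $h$ be orthogonal to $\phi$.
\smallskip

\emph{Second step: $\mu(r) \ge r/C$ for small $r$.} If $m \ge 2$, then $q^+ \ne 0$ is hyperbolic, and we argue as in the proof of Theorem~\ref{thm:main}. If $m=1$, then $\Theta=\{0\}$. The stationary solutions from the proof of Lemma~\ref{lm:basic}(iv) are bounded in $H^1$ for $r \le 1$, and testing with $\psi$ gives $r \le C\norm{y}$.
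\smallskip

\emph{Third step: the upper bound.} Since $hu(t) \perp \phi$, the function
\[
z(t) := \int_0^t \e^{L_0(t-s)}(1-P)hu(s) \d s - \int_t^\infty \e^{L_0(t-s)}Phu(s) \d s
\]
solves $\dot z=L_0z+hu$ with $\norm{z}_{H^1} \le C\norm{u}_\infty$. So $\tilde y := y-z$ solves~\eqref{eq:forced} with $\eta=-\lambda(y^3-\tilde y^3)$. Let $u\ne0$ be small and $t \ge T_s$, with $T_s$ from the proof of Theorem~\ref{thm:main}. Then $\norm{\tilde y}_\Theta \le \delta_1$, $\norm{\tilde y}_{H^1} \le R$ and $\norm{\eta} \le r := C_3\norm{u}_\infty$ for a constant $C_3 \ge 1$. Since $|\eta| \le C|z|(\tilde y^2+z^2)$, for $\tilde y \in \Co$ we even have
\[
\norm{\eta} \le Cr\big(\norm{a}^2+c^2+\norm{w}+r^2\big).
\]

We repeat the proof of Proposition~\ref{prop:window} for $\tilde y$ on a window of length $r^{-2}$, which Lemma~\ref{lm:basic}(i) allows, with $M := C_1r$ and a larger constant $C_1$. In cone phases $r \le 3c/C_1$, so the last estimate and~\eqref{eq:V} give $V' \le f(c)/4 \le -V^3/C$. In free phases with $\dist(\tilde y,\Eq) \le \delta$ we have $D' \le -\nu D/2 \le -D^3/C$. The bound on the number of phases is unchanged. If $D \le M$ at some time in the window, then $D \le C_2M$ at its end, as before. Otherwise $(W^{-2})' \ge 1/C$ outside a set of measure $T_0$, while that set and the changes of phase reduce $W^{-2}$ by a factor of at most $C_2^2$ in total. Then $D^{-2} \ge (r^{-2}-T_0)/C$ at the end of the window.

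In both cases $\norm{y(t)}_\Theta \le C\norm{u}_\infty$ for $t \ge T_s+\norm{u}_\infty^{-2}$, and Lemma~\ref{lm:upgrade} completes the proof.
\end{proof}

\end{document}
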